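\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\orb}{\mathrm{Orb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Rank-one systems, permutations of towers\\ and the universal odometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Correia's theorem that, for $\varphi(t)=o(t^{1/3})$, each flexible class of rank-one systems has a member which is $\varphi$-integrably orbit equivalent to the universal odometer. The orbit equivalence is the limit of a single sequence of permutations of Rokhlin towers, and one counting argument bounds both cocycles. The proof works for all rank-one systems and all sublinear maps $\varphi$. By composing two such orbit equivalences, we also recover the theorem of Correia and Petrakos on arbitrary pairs of rank-one systems.
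\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By a theorem of Dye~\cite{Dye}, all ergodic measure-preserving bijections of a standard atomless probability space are orbit equivalent. \emph{Quantitative orbit equivalence} asks how small the two cocycles of an orbit equivalence can be made. If they are integrable, then the systems are flip-conjugate, as Belinskaya proved~\cite{Bel}. Carderi, Joseph, Le Ma\^itre and Tessera~\cite{CJLT} showed that this conclusion fails when the cocycles are only $\varphi$-integrable for a sublinear map $\varphi$. Some rigidity remains: Kerr and Li~\cite{KL} proved that entropy is an invariant of \emph{Shannon orbit equivalence}, which follows from $\varphi$-integrable orbit equivalence as soon as $\varphi(t)\geq\log(1+t)$.

\paragraph{The universal odometer and a theorem of Correia.}
Kerr and Li also constructed a Shannon orbit equivalence from any odometer to the universal one. Correia~\cite{Cor} adapted their construction to rank-one systems whose parameters can be chosen one step at a time, with a bound on the number of spacers. He formalized this freedom by the notion of a \emph{flexible class} (Definition~\ref{def:flexible}). His examples include Chacon's map, the irrational rotations with angle in a given open interval, and the strongly mixing rank-one systems. His main theorem reads as follows.

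\begin{theoremletter}[{Correia~\cite[Theorem~3.9]{Cor}}]\label{thA}
Suppose that $\varphi\colon\R_+\to\R_+$ satisfies $\varphi(t)=o(t^{1/3})$ as $t\to+\infty$. Then each flexible class has a member which is $\varphi$-integrably orbit equivalent to the universal odometer.
\end{theoremletter}

The proof in~\cite{Cor} builds each tower of the odometer by an infinite recursion, nested in a second recursion over the towers. The two cocycles are then estimated by different arguments, which lead to six series.

\paragraph{Sublinear maps.}
Naryshkin and Petrakos~\cite{NP} introduced a back-and-forth method which applies to any two odometers and any sublinear $\varphi$. Correia and Petrakos~\cite{CP} extended it to rank-one systems, and this gives the only other proof of Theorem~\ref{thA} that we know.

\begin{theoremletter}[{Correia, Petrakos~\cite{CP}}]\label{thB}
For every sublinear map $\varphi\colon\R_+\to\R_+$, any two rank-one systems are $\varphi$-integrably orbit equivalent.
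\end{theoremletter}

Their argument first modifies the cutting-and-stacking constructions twice, using the isomorphism theorem of Danilenko and Vieprik~\cite{DV}. One purpose is to force long runs of spacers, with lengths tuned to $\varphi$. It then intertwines the towers of the two systems. Each step assembles the spacers into auxiliary blocks, interlaces them with the copies of an earlier tower, and applies the inverses of a family of maps from the preceding step.

\paragraph{A shorter route.}
The purpose of this paper is to give a simpler proof of Theorem~\ref{thA}. We directly establish the following case of Theorem~\ref{thB}, which implies Theorem~\ref{thA} because flexible classes are nonempty.

\begin{theoremletter}\label{thC}
For every sublinear map $\varphi\colon\R_+\to\R_+$, every rank-one system is $\varphi$-integrably orbit equivalent to the universal odometer.
\end{theoremletter}

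Here is the whole construction. Skip steps and remove a few levels from the top of each tower, so that the heights $k_n$ satisfy $n^2k_n\mid k_{n+1}$. These are also the heights of a sequence of towers of the universal odometer. Cut the $(n+1)$-th tower into windows of length $n^2k_n$. Inside each window, slide the complete copies of the $n$-th tower to the bottom, and put everything else on top. Doing this recursively permutes the levels of each tower. The new positions of a point converge in $\varprojlim\Z/k_n\Z$, and the limit is the orbit equivalence.

No level leaves its window, and a window is broken into at most $3n^2$ pieces, however the spacers are distributed. Hence step $n$ contributes $O(\varphi(2n^2k_n)/k_n)$ to the $\varphi$-integral of either cocycle, which is summable if $(k_n)$ grows fast enough. We need no inner recursion, no back-and-forth, no condition on the spacers and no isomorphism theorem for rank-one systems.

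Although $\varphi$-integrable orbit equivalence is not known to be transitive, our bound on the tails of the cocycles (Proposition~\ref{prop:main}) is strong enough to allow one composition. Theorem~\ref{thB} follows in half a page.

\paragraph{Relation to earlier work.}
The three theorems above are known, and our contribution is the proof. Several of its ingredients come from earlier papers. Fitting the universal odometer to the given towers by rounding down to a suitable multiple is an idea of Kerr and Li~\cite{KL}, also used in~\cite{Cor}. Our recursion is closest to that of Naryshkin and Petrakos~\cite{NP}. They permute finite intervals by reusing the inverse of the previous permutation on blocks and collecting the remainders at the end, they charge the cost to the ends of the pieces, and they pass to an almost everywhere limit. Shortening the towers, cutting them into intervals, discarding badly placed copies and mapping the spacers increasingly all occur in~\cite{CP}. Maps defined on rank-one systems as limits of maps on towers also appear in~\cite{FGHSW,DV}.

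The simplification comes from three choices. The two systems are given towers of the \emph{same} heights, so that one permutation per step suffices. The windows are so \emph{short} that the spacers can be moved to their top without further analysis. Finally, pairs of rank-one systems are reached by \emph{composition}.

\paragraph{Outline of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:rankone} contain the definitions and the choice of the heights. Theorems~\ref{thC} and~\ref{thA} are proved in Section~\ref{sec:main}. Section~\ref{sec:pairs}, which is not needed for them, deals with Theorem~\ref{thB}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
We write $[k]:=\{0,\ldots,k-1\}$, and intervals are intervals of integers. A \textbf{system} is a measure-preserving Borel bijection of a standard Borel space with an atomless probability measure. Invariant null sets are discarded freely. An \textbf{isomorphism} of probability spaces is a bimeasurable measure-preserving bijection between conull subsets. We will use the Lusin--Souslin theorem~\cite[Corollary~15.2]{Kec}: an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse.

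\paragraph{Quantitative orbit equivalence.}
Let $T$ and $S$ be aperiodic systems on $(X,\mu)$ and $(Y,\nu)$. An \textbf{orbit equivalence} between them is an isomorphism $\Psi\colon X\to Y$ such that $\Psi(\orb_T(x))=\orb_S(\Psi(x))$ for almost every $x$. Its \textbf{cocycles} $c_T\colon X\to\Z$ and $c_S\colon Y\to\Z$ are determined by
\[
\Psi(Tx)=S^{c_T(x)}\Psi(x)\quad\text{and}\quad\Psi^{-1}(Sy)=T^{c_S(y)}\Psi^{-1}(y).
\]
Given $\varphi\colon\R_+\to\R_+$, the systems are \textbf{$\varphi$-integrably orbit equivalent} if $\Psi$ can be chosen so that $\varphi(|c_T|)$ and $\varphi(|c_S|)$ are integrable. The map $\varphi$ is \textbf{sublinear} if $\varphi(t)=o(t)$ as $t\to+\infty$. In that case $t\mapsto\max\{\varphi(j)\mid j\in\Z,\ 0\leq j\leq t\}$ is also sublinear and dominates $\varphi$ on the integers. We may therefore assume that sublinear maps are non-decreasing.

\paragraph{The universal odometer.}
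From now on, $Y$ is the profinite completion of $\Z$, with its Haar probability measure $\nu$, and $S\colon y\mapsto y+1$ is the \textbf{universal odometer}. If $k_n\mid k_{n+1}$ for all $n$ and every positive integer divides some $k_n$, then $Y=\varprojlim\Z/k_n\Z$, and $\nu$ is the only probability measure whose image in each $\Z/k_n\Z$ is uniform.

\section{Rank-one systems}\label{sec:rankone}

\subsection{Towers and scales}

A \textbf{Rokhlin tower} for $T$ is a family $(T^iB)_{i\in[h]}$ of disjoint Borel sets, called its \textbf{levels}.

\begin{definition}\label{def:rankone}
A system $T$ on $(X,\mu)$ has \textbf{rank one} if it has Rokhlin towers $\mathcal{R}_n=(T^iB_n)_{i\in[h_n]}$, $n\geq0$, with $h_0=1$, whose levels generate the $\sigma$-algebra up to null sets and which are related as follows. To get $\mathcal{R}_{n+1}$, one slices $\mathcal{R}_n$ into $q_n\geq2$ columns of equal measure and stacks them, adding $\sigma_{n,0}\geq0$ new levels at the bottom and $\sigma_{n,i}\geq0$ new levels above the $i$-th column, for $1\leq i\leq q_n$. The new levels are the \textbf{spacers}, and $(q_n,(\sigma_{n,i})_i)$ is the $n$-th \textbf{parameter}.
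\end{definition}

Thus $h_{n+1}=q_nh_n+\sigma_n$, where $\sigma_n:=\sum_i\sigma_{n,i}$. Conversely, a sequence of parameters with $\sum_n\sigma_n/h_{n+1}<+\infty$ defines a rank-one system; see~\cite{Fer} for background. We only use three immediate consequences of the definition, which remain true for any subsequence of the towers.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Every level of a tower is a union of levels of any later tower.
\item\label{R2} We have $h_n\to+\infty$ and $h_n\mu(B_n)\to1$.
\item\label{R3} Outside a null set, two points that share a level of $\mathcal{R}_n$ for all large $n$ are equal.
\end{enumerate}

\begin{definition}\label{def:scale}
A \textbf{scale} for $T$ consists of a subsequence of its towers, renumbered as $(\mathcal{R}_n)_{n\geq1}$, and positive integers $k_n\leq h_n$ such that for all $n\geq1$,
\[
w_n:=n^2k_n\ \text{ divides }\ k_{n+1}\qquad\text{and}\qquad k_n\mu(B_n)\geq1-2^{-n}.
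\]
\end{definition}

\begin{lemma}\label{lem:scale}
Every rank-one system has a scale. It can be chosen one term at a time, with $k_n$ as large as we wish once the previous terms are fixed.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Set $w_0:=1$. At step $n$, take a tower beyond those already chosen, with height $h$ and base $B$, and set $k_n:=w_{n-1}\lfloor h/w_{n-1}\rfloor$. Then $k_n>h-w_{n-1}$ and $k_n\mu(B)\geq h\mu(B)-w_{n-1}/h$. By~\ref{R2}, any sufficiently late tower will do.
\end{proof}

\subsection{Flexible classes}

In this subsection the towers are numbered as in Definition~\ref{def:rankone}.

\begin{definition}[{\cite[Definition~3.7]{Cor}}]\label{def:flexible}
A class $\mathcal{C}$ of rank-one systems is \textbf{flexible} if there are a set $\mathcal{F}$ of finite sequences of parameters and constants $C,C'>0$ such that:
\begin{enumerate}
\item an infinite sequence with $\sum_n\sigma_n/h_{n+1}<+\infty$, all of whose nonempty initial segments lie in $\mathcal{F}$, defines a member of $\mathcal{C}$ and satisfies $\sigma_{j,i}\leq Ch_n$ for all $j\leq n$ and all $i$;
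\item $\mathcal{F}$ contains a sequence of length one with $q_0\geq3$;
\item each sequence of length $n\geq1$ in $\mathcal{F}$ extends, for infinitely many values of $q_n$, to a sequence of length $n+1$ in $\mathcal{F}$ with $\sigma_n\leq C'q_nh_{n-1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:nonempty}
A flexible class is nonempty.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:nonempty}]
Start from the second condition and apply the third one repeatedly, with $q_n\geq2^n$. As $h_{n+1}\geq q_nq_{n-1}h_{n-1}$, we get $\sigma_n/h_{n+1}\leq C'/q_{n-1}$ for $n\geq1$. This is summable, so the first condition provides a member of the class.
\end{proof}

\section{From rank-one systems to the universal odometer}\label{sec:main}

Everything will follow from the next statement, in which $\varphi$ plays no role.

\begin{proposition}\label{prop:main}
Let $T$ be a rank-one system with a scale $(k_n)$. There is an orbit equivalence between $T$ and the universal odometer $S$ such that, for every $n\geq1$,
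\[
\mu\big(|c_T|>2w_n\big)\leq\frac{4}{k_{n+1}}\qquad\text{and}\qquad\nu\big(|c_S|>2w_n\big)\leq\frac{4}{k_{n+1}}.
\]
\end{proposition}

We fix $T$ and its scale until the proposition is proved.

\subsection{The construction}

Cut $[k_{n+1}]$ into consecutive intervals of length $w_n$, called \textbf{windows}. A \textbf{block} is an interval $p+[k_n]$ which lies in a single window and satisfies $T^pB_{n+1}\subseteq B_n$. For such a block we have $T^{p+i}B_{n+1}\subseteq T^iB_n$ for all $i\in[k_n]$, so the integer $p+i$ determines $i$, and distinct blocks are disjoint. A \textbf{gap} is a maximal subinterval of a window meeting no block. Blocks and gaps are called \textbf{pieces}.

A window contains at most $n^2$ blocks, hence at most $2n^2+1\leq3n^2$ pieces. So $[k_{n+1}]$ is partitioned into at most $3k_{n+1}/k_n$ pieces, of which at most $k_{n+1}/k_n$ are blocks.

We define a permutation $\pi_n$ of $[k_n]$ by induction, starting from $\pi_1:=\mathrm{id}$. Consider a window $a+[w_n]$ whose blocks start at $p_0<\cdots<p_{b-1}$, where $b\geq0$. Put $\bar p_j:=a+jk_n$ and
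\begin{equation}\label{eq:pi}
\pi_{n+1}(p_j+i):=\bar p_j+\pi_n(i)\qquad\text{for }0\leq j<b\text{ and }i\in[k_n].
\end{equation}
On the union of the gaps of this window, $\pi_{n+1}$ is the increasing bijection onto the remaining interval $\{a+bk_n,\ldots,a+w_n-1\}$ (see Figure~\ref{fig:window}).

Thus $\pi_{n+1}$ preserves each window and is a translation on each gap. The map $p\mapsto\bar p$, defined on the starting points of the blocks of $[k_{n+1}]$, is injective and its values are multiples of $k_n$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.75cm,y=0.75cm]
\foreach \xa/\xb in {1/0,7/4,11/8}{
  \draw[fill=gray!30] (\xa,2.5) rectangle (\xa+4,3.2);
  \draw[fill=gray!30] (\xb,0) rectangle (\xb+4,0.7);
  \draw[->] (\xa+2,2.4) -- node[left=4pt]{$\pi_n$} (\xb+2,0.8);
}
\foreach \xa/\xb/\len/\num in {0/12/1/1,5/13/2/2,15/15/1/3}{
  \draw (\xa,2.5) rectangle (\xa+\len,3.2);
  \draw (\xb,0) rectangle (\xb+\len,0.7);
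  \node at (\xa+0.5*\len,2.85) {\small\num};
  \node at (\xb+0.5*\len,0.35) {\small\num};
}
\end{tikzpicture}
\caption{The permutation $\pi_{n+1}$ on a window with three blocks (grey) and three gaps (numbered). The levels are ordered from left to right.}
\label{fig:window}
\end{figure}

\subsection{Two properties of this construction}

We first count the large jumps. For a permutation $\pi$ of $[k]$ and $t\geq1$, set
\[
J(\pi,t):=\frac1k\,\#\big\{0\leq i<k-1\ \big|\ |\pi(i+1)-\pi(i)|>t\big\}.
\]

\begin{lemma}\label{lem:jumps}
For all $m>n\geq1$, both $J(\pi_m,2w_n)$ and $J(\pi_m^{-1},2w_n)$ are at most $4/k_{n+1}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:jumps}]
Let $t:=2w_n$. Two consecutive elements of $[k_{n+1}]$ lie in equal or adjacent windows, and $\pi_{n+1}$ preserves the windows. Hence $J(\pi_{n+1},t)=0$.

For $m>n$, consider the pairs $\{i,i+1\}$ on which $\pi_{m+1}$ jumps by more than $t$. A gap contains none of them. By~\eqref{eq:pi}, each of the at most $k_{m+1}/k_m$ blocks contains $k_mJ(\pi_m,t)$ of them. At most $3k_{m+1}/k_m$ pairs are contained in no piece. Dividing by $k_{m+1}$, we obtain
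\[
J(\pi_{m+1},t)\leq J(\pi_m,t)+\frac{3}{k_m}.
\]
Since $k_{j+1}\geq4k_j$ for $j\geq2$, it follows that $J(\pi_m,t)\leq\sum_{j>n}3/k_j\leq4/k_{n+1}$.

The inverse permutations also preserve the windows. The images of the pieces under $\pi_{m+1}$ are intervals partitioning $[k_{m+1}]$. The map $\pi_{m+1}^{-1}$ is a translation on the image of a gap, and is given by $\bar p+i\mapsto p+\pi_m^{-1}(i)$ on the image of a block. So the same count applies to the inverses.
\end{proof}

Next we show that the blocks cover most of the space. Let $X_n:=\bigsqcup_{i\in[k_n]}T^iB_n$, so that $\mu(X\setminus X_n)\leq2^{-n}$. For $x\in T^iB_n$ with $i\in[k_n]$, the old and new positions of $x$ are
\[
\ell_n(x):=i\qquad\text{and}\qquad u_n(x):=\pi_n(i).
\]
Let $G_n$ be the set of $x\in X_{n+1}$ such that $\ell_{n+1}(x)$ lies in a block. If this block starts at $p$, then $x\in X_n$ and, by~\eqref{eq:pi},
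\begin{equation}\label{eq:step}
\ell_{n+1}(x)=\ell_n(x)+p,\qquad u_{n+1}(x)=u_n(x)+\bar p.
\end{equation}

\begin{lemma}\label{lem:good}
The series $\sum_n\mu(X\setminus G_n)$ converges.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $x\in X_n\cap X_{n+1}$, and suppose that $\ell_{n+1}(x)$ is neither among the first $k_n$ nor among the last $k_n$ elements of its window. Put $p:=\ell_{n+1}(x)-\ell_n(x)$. Then $p+[k_n]$ lies in this window and contains $\ell_{n+1}(x)$. The level $T^pB_{n+1}$ meets $B_n$ at the point $T^{-\ell_n(x)}x$, so it is contained in $B_n$ by~\ref{R1}. Hence $x\in G_n$. The excluded positions form a proportion at most $2/n^2$ of $[k_{n+1}]$, so
\[
\mu(X\setminus G_n)\leq2^{-n}+2^{-n-1}+2/n^2.\qedhere
\]
\end{proof}

\subsection{The limit map, its orbits and its cocycles}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Since $nk_n$ divides $k_{n+1}$, we have $Y=\varprojlim\Z/k_n\Z$. Write $y_n\in[k_n]$ for the residue of $y\in Y$ modulo $k_n$.

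\medskip\noindent\textbf{Step 1: Reading the orbits in the towers.}
The measures $\mu(T^{k_n-1}B_n)\leq1/k_n$ are summable. By Lemma~\ref{lem:good} and the Borel--Cantelli lemma, almost every point lies in $G_n\setminus T^{k_n-1}B_n$ for all large $n$. Discarding an invariant null set, we assume that this holds for every point, and that~\ref{R3} has no exception. Then each $x$ satisfies $\ell_n(Tx)=\ell_n(x)+1$ for all large $n$. Iterating this, and using~\ref{R3} for the converse, we get for $x,x'\in X$ and $j\in\Z$:
\begin{equation}\label{eq:orbT}
x'=T^jx\iff\ell_n(x')-\ell_n(x)=j\text{ for all large }n.
\end{equation}
Similarly, if $y\neq-1$, then $y_n\neq k_n-1$ and $(y+1)_n=y_n+1$ for all large $n$. So for $y\in Y\setminus\Z$, $y'\in Y$ and $j\in\Z$:
\begin{equation}\label{eq:orbS}
y'=S^jy\iff y'_n-y_n=j\text{ for all large }n.
\end{equation}

\medskip\noindent\textbf{Step 2: The isomorphism.}
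Let $x\in X$. By~\eqref{eq:step}, $u_{n+1}(x)\equiv u_n(x)\pmod{k_n}$ for all large $n$. Hence there is a unique $\Psi(x)\in Y$ such that
\begin{equation}\label{eq:Psi}
\Psi(x)_n=u_n(x)=\pi_n(\ell_n(x))\quad\text{for all large }n.
\end{equation}
The map $\Psi$ is Borel, being the pointwise limit in $Y$ of the maps $u_n$. It is injective by~\eqref{eq:orbT} with $j=0$, since each $\pi_n$ is injective. For $m\leq n$ and $r\in[k_m]$, the fact that $\pi_n$ is a permutation gives
\[
\mu\big(\{x\in X_n\mid u_n(x)\equiv r\ (\mathrm{mod}\ k_m)\}\big)=\mu(X_n)/k_m.
\]
Letting $n\to+\infty$, dominated convergence yields $\mu(\{x\mid\Psi(x)_m=r\})=1/k_m$. Therefore $\Psi_\star\mu=\nu$. By the Lusin--Souslin theorem, $\Psi(X)$ is a Borel set, necessarily conull, and $\Psi$ is an isomorphism.

\medskip\noindent\textbf{Step 3: Equality of the orbits.}
For almost every $x$, the $S$-orbit of $\Psi(x)$ is contained in the conull set $\Psi(X)\setminus\Z$. Fix such an $x$, take any $x'\in X$, and set
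\[
d_n:=\ell_n(x')-\ell_n(x),\qquad e_n:=u_n(x')-u_n(x).
\]
Let $n$ be large. By~\eqref{eq:step} and the injectivity of $p\mapsto\bar p$, each of the equalities $d_{n+1}=d_n$ and $e_{n+1}=e_n$ holds exactly when $\ell_{n+1}(x)$ and $\ell_{n+1}(x')$ lie in the same block. So $(d_n)$ is eventually constant if and only if $(e_n)$ is. By~\eqref{eq:orbT}, \eqref{eq:orbS} and~\eqref{eq:Psi}, this says that $x'\in\orb_T(x)$ if and only if $\Psi(x')\in\orb_S(\Psi(x))$. Thus $\Psi$ is an orbit equivalence.

\medskip\noindent\textbf{Step 4: The cocycles.}
The same three formulas show that, for almost all $x$ and $y$, and for all large $m$,
\[
c_T(x)=\pi_m(\ell_m(x)+1)-\pi_m(\ell_m(x)),\qquad c_S(y)=\pi_m^{-1}(y_m+1)-\pi_m^{-1}(y_m).
\]
Each value of $\ell_m(x)$, and each value of $y_m$, is taken with probability at most $1/k_m$. By Fatou's lemma,
\[
\mu(|c_T|>t)\leq\liminf_{m\to+\infty}J(\pi_m,t),\qquad\nu(|c_S|>t)\leq\liminf_{m\to+\infty}J(\pi_m^{-1},t).
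\]
We conclude by Lemma~\ref{lem:jumps}, with $t=2w_n$.
\end{proof}

\subsection{Proof of Theorems~\ref{thC} and~\ref{thA}}

\begin{proof}[Proof of Theorem~\ref{thC}]
Let $T$ have rank one and let $\varphi$ be sublinear and non-decreasing. By Lemma~\ref{lem:scale}, $T$ has a scale with $\varphi(2n^2k_n)\leq2^{-n}k_n$ for all $n$. Let $c$ be either of the cocycles given by Proposition~\ref{prop:main}. Splitting the space into the sets $\{|c|\leq2w_1\}$ and $\{2w_{n-1}<|c|\leq2w_n\}$ for $n\geq2$, we get
\[
\int\varphi(|c|)\leq\varphi(2w_1)+\sum_{n\geq2}\frac{4}{k_n}\,\varphi(2n^2k_n)\leq\varphi(2w_1)+2<+\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
The map $\varphi$ is sublinear, and the class contains a rank-one system by Lemma~\ref{lem:nonempty}. Theorem~\ref{thC} applies to this system.
\end{proof}

\section{Proof of Theorem~\ref{thB}}\label{sec:pairs}

We apply Proposition~\ref{prop:main} to the two systems, with alternating scales.

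\begin{proof}[Proof of Theorem~\ref{thB}]
Let $T$ and $T'$ have rank one and let $\varphi$ be sublinear and non-decreasing. Using Lemma~\ref{lem:scale} for $T$ and $T'$ in turn, choose integers $K_1<K_2<\cdots$ such that $(K_{2n-1})_{n\geq1}$ is a scale for $T$, $(K_{2n})_{n\geq1}$ is a scale for $T'$ and, with $L_j:=2j^2K_j$,
\begin{equation}\label{eq:growth}
\frac{L_{j-1}}{K_j}\,\varphi(L_{j-1}L_j)\leq2^{-j}\qquad\text{for all }j\geq2.
\end{equation}
This is possible because, for fixed $j$ and $K_{j-1}$, the left-hand side tends to $0$ as $K_j\to+\infty$.

Proposition~\ref{prop:main} gives orbit equivalences $\Psi$ from $T$ to $S$ and $\Psi'$ from $T'$ to $S$. For odd $j$, each cocycle of $\Psi$ exceeds $L_j$ in absolute value with probability at most $4/K_{j+2}$. For even $j$, the same holds for the cocycles of $\Psi'$.

The map $\Psi'^{-1}\circ\Psi$ is an orbit equivalence from $T$ to $T'$. Let $c$ be its cocycle on the space $(X,\mu)$ of $T$, let $f$ be the cocycle of $\Psi$ on $X$, and let $g$ be the cocycle of $\Psi'$ on $Y$. One goes from $\Psi(x)$ to $\Psi(Tx)$ in $|f(x)|$ steps of $S$ or $S^{-1}$. So $c(x)$ is, up to sign, a sum of $|f(x)|$ terms $g(S^i\Psi(x))$ with $-|f(x)|\leq i<|f(x)|$. As $S$ and $\Psi$ preserve the measures, for all positive integers $s$ and $t$ we have
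\[
\mu(|c|>st)\leq\mu(|f|>s)+2s\,\nu(|g|>t).
\]
Given $j\geq3$, let $s$ be whichever of $L_{j-2}$ and $L_{j-1}$ has an odd index, and let $t$ be the other one. Both probabilities on the right are then at most $4/K_j$, so
\[
\mu(|c|>L_{j-2}L_{j-1})\leq\frac{4+8L_{j-1}}{K_j}\leq\frac{12L_{j-1}}{K_j}.
\]
Together with~\eqref{eq:growth}, this gives
\[
\int_X\varphi(|c|)\,\mathrm{d}\mu\leq\varphi(L_1L_2)+\sum_{j\geq3}\frac{12L_{j-1}}{K_j}\,\varphi(L_{j-1}L_j)<+\infty.
\]
The other cocycle is bounded in the same way, after exchanging $T$ with $T'$ and odd indices with even ones.
\end{proof}

\end{document}
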